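\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\PGL}{\Psi_{\mathrm{GL}}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Amplitude equations without mode filters]{A short justification of the
amplitude equations close to a 1:1 resonant Turing and Turing--Hopf instability}
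\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the approximation theorem of Hilder and Kuehn for two
coupled Swift--Hohenberg equations near a 1:1 resonant Turing and Turing--Hopf
instability. The theorem states that two Ginzburg--Landau equations with a
singular advection term describe solutions of size $\eps$ up to an error of
order $\eps^2$ on a time interval of order $\eps^{-2}$. The known proof treats
the quadratic terms with mode filters and the fast oscillations with a separate
averaging theorem. We need neither. Instead, we use the translation by half a
wavelength, which reverses the sign of the critical waves and fixes their
products. The proof then consists of a product rule, a kernel bound, a residual
computation and one Gronwall argument. It also requires less regularity of the
amplitudes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
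\tableofcontents

\section{Introduction}

Near an instability with finite wavelength, the patterns of a spatially
extended system are slow modulations of the critical waves, and the modulations
are expected to obey Ginzburg--Landau equations. For patterns of size $\eps$, a
proof has to control the error for times of order $\eps^{-2}$. Cubic terms are
harmless on this time scale. Quadratic terms are not, since a direct estimate
allows them to amplify the error by a factor $\ee^{C/\eps}$.

We revisit this problem for the system
\begin{equation}\label{eq:model}
\begin{split}
\partial_t u &= -(1+\partial_x^2)^2u+\eps^2\alpha_u u+f(u,v),\\
\partial_t v &= -(1+\partial_x^2)^2v+c\,\partial_x^3v+\eps^2\alpha_v v+g(u,v)
\end{split}
\end{equation}
on the real line, studied by Hilder and Kuehn \cite{HK25}. The unknowns and the
parameters are real, and the smooth functions $f,g$ vanish at the origin
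together with their first derivatives. As in \cite[Sec.~1.1]{HK25}, we assume
$c\neq0$. At $\eps=0$, the critical waves are $\ee^{\pm\ii x}$ in the first
component and $\ee^{\pm\ii(x-ct)}$ in the second. Thus, a Turing mode and a
Turing--Hopf mode share the wave number one, while their phase and group
velocities differ.

\subsection{Main results of the paper}

With $T=\eps^2t$ and $X=\eps x$, the amplitude equations of \eqref{eq:model} are
\begin{equation}\label{eq:amplitude}
\begin{split}
\partial_TA&=4\partial_X^2A+\alpha_uA+\gamma_1A|A|^2+\gamma_2A|B|^2,\\
\partial_TB&=(4+3\ii c)\partial_X^2B-\frac{3c}{\eps}\partial_XB+\alpha_vB
 +\gamma_7B|A|^2+\gamma_8B|B|^2.
\end{split}
\end{equation}
This is \cite[(2.9)]{HK25}, where $c$ appears as $c_d$, $c_p$ and $c_v$, and
$3c$ as $c_g$. We keep the numbering of the coefficients, which are listed in
Appendix \ref{app:coefficients}. The associated approximation is
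\begin{equation}\label{eq:GL}
\PGL(t,x)=\eps\begin{pmatrix}A(T,X)\,\ee^{\ii x}\\
B(T,X)\,\ee^{\ii(x-ct)}\end{pmatrix}+c.c.,
\end{equation}
where $c.c.$ stands for the complex conjugate.

The central result of \cite{HK25} is the approximation theorem
\cite[Theorem 2.4]{HK25}, through which the waves and fronts of
\eqref{eq:amplitude} are transferred to \eqref{eq:model}. It concerns families
of solutions to \eqref{eq:amplitude} that are bounded in
$C([0,T_0],(H^7_{l,u})^2)$ uniformly in $\eps$, where
$\norm{w}_{H^\ell_{l,u}}=\sup_{y\in\R}\norm{w}_{H^\ell(y,y+1)}$. For all small
$\eps$, it provides a solution of \eqref{eq:model} with
\begin{equation}\label{eq:HK}
\sup_{t\in[0,T_0/\eps^2]}\norm{(u,v)-\PGL}_{(H^1_{l,u})^2}\le C\eps^2.
\end{equation}
We prove this in Theorem \ref{thm:main}, where a bound in $H^6_{l,u}$ suffices
and the error is estimated in the stronger $C^1$-norm. The only result we quote
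is the local existence theorem for semilinear evolution equations. Two
simplifications make the proof short.

\medskip
\noindent\textbf{Quadratic terms.}
Let $\tau$ be the translation by $\pi$, and set $P=\frac12(1+\tau)$ and
$Q=\frac12(1-\tau)$. The operator $P$ annihilates the critical waves, so each
factor $P$ makes the linear flow decay by a factor $t^{-1/2}$. Since $\tau$ is
multiplicative, we also have the exact product rule
\[
Q(ab)=(Pa)\,b-(\tau a)\,Pb.
\]
Hence, if $Pa$ and $Pb$ are small, then $ab$ is close to $P^3(ab)$, on which the
linear flow decays at the integrable rate $t^{-3/2}$. This is all that is needed
to control the quadratic terms.

\medskip
\noindent\textbf{Fast oscillations.}
The different phase velocities produce cubic terms at the critical wave number
that oscillate in $t$. Their frequencies are non-resonant, so we remove them in
the same way as the higher harmonics, by dividing by the symbol of the linear
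part. This leads directly to \eqref{eq:amplitude}.

\subsection{Related results}

Error estimates for the Ginzburg--Landau approximation go back to Collet and
Eckmann \cite{CE90} and van Harten \cite{vH91}. Kirrmann, Schneider and Mielke
\cite{KSM92} found the short argument for cubic nonlinearities, which combines a
corrected ansatz with Gronwall's inequality. We follow this scheme. For
quadratic nonlinearities, the standard method is due to Schneider
\cite{Sch94a,Sch94b}, see also \cite[Chap.~10]{SU17}. It separates critical and
damped modes by smooth Fourier cut-offs, called mode filters. These are still
the tool used in later work such as \cite{KT17} and the recent quasilinear
theory \cite{BS26}.

The proof in \cite{HK25}, which is the only one of \eqref{eq:HK} known to us,
has two stages. First, a non-autonomous amplitude system with twelve cubic
coefficients is justified. This uses mode filters, a second pair of auxiliary
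filters, multiplier estimates in $H^\ell_{l,u}$, and coupled equations for the
critical and the damped part of the error. Second, that system is compared with
\eqref{eq:amplitude} by the averaging method of \cite{Sch97}, which needs its
own existence theory, an oscillatory integral estimate and another Gronwall
argument. The proof below has a single stage and a single error equation, and
all of the estimates are carried out in the text.

The underlying mechanism, that products of critical modes are non-critical, is
the one exploited by Schneider. Our control quantity
$\norm{R}+\eps^{-1}\norm{PR}$ for the error $R$ is modelled on his scaling
$R=R_c+\eps R_s$. It is also classical in equivariant bifurcation theory that
translations exclude quadratic terms from the reduced equations, see
e.g.~\cite{HI11}. Our contribution is to use the single translation $\tau$
quantitatively, on non-periodic functions, in place of the mode filters. We are
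not aware of an earlier proof along these lines.

\subsection{Outline}

Section \ref{sec:shift} contains the product rule and the linear estimate. In
Section \ref{sec:justification}, we derive \eqref{eq:amplitude}, bound the
residual and prove the approximation theorem. Section \ref{sec:discussion}
comments on the scope of the argument, and Appendix \ref{app:coefficients}
records the coefficients.

\section{The half-period shift}\label{sec:shift}

Let $\Cub^\ell$ be the space of scalar or vector-valued functions on $\R$ whose
derivatives up to order $\ell$ are bounded and uniformly continuous. We work in
\[
\Xcal=\Cub^1,\qquad \norm{w}=\sup|w|+\sup|\partial_xw|.
\]
This norm is submultiplicative and invariant under translations. For $w=(u,v)$,
we write \eqref{eq:model} as
\begin{equation}\label{eq:abstract}
\partial_tw=Lw+\eps^2\alpha w+N(w),
\end{equation}
where $L=\diag\big(-(1+\partial_x^2)^2,\,-(1+\partial_x^2)^2+c\partial_x^3\big)$,
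$\alpha=\diag(\alpha_u,\alpha_v)$ and $N=(f,g)$. We expand
\[
N(w)=N_2(w,w)+N_3(w)+\Ocal(|w|^4)
\]
with $N_2$ symmetric and bilinear and $N_3$ homogeneous of degree three.

Next, we define
\[
(\tau w)(x)=w(x+\pi),\qquad P=\tfrac12(1+\tau),\qquad Q=\tfrac12(1-\tau)=1-P.
\]
The operators $P$ and $Q$ have norm at most one on $\Xcal$, and they commute
with each other and with $L$. They are not projections, and we do not need them
to be.

\begin{lemma}\label{lem:product}
For $w,z\in\Xcal$, we have
\begin{equation}\label{eq:product}
\norm{QN_2(w,z)}\le C\big(\norm{Pw}\norm{z}+\norm{w}\norm{Pz}\big).
\end{equation}
For $a\in\Cub^2$ and $n\in\Z$, we have
\begin{equation}\label{eq:parity}
\norm{Q(a\ee^{\ii nx})}\le C_n\norm{\partial_xa}\ \text{ if $n$ is even},\qquad
\norm{P(a\ee^{\ii nx})}\le C_n\norm{\partial_xa}\ \text{ if $n$ is odd}.
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from
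\[
QN_2(w,z)=\tfrac12\big(N_2(w,z)-N_2(\tau w,\tau z)\big)
=N_2(Pw,z)-N_2(\tau w,Pz).
\]
In both cases of \eqref{eq:parity}, the function to be estimated is
$(Qa)\ee^{\ii nx}$, and $Qa=-\frac12\int_0^\pi\partial_xa(\cdot+y)\dd y$.
\end{proof}

We now turn to the linear flow. For $t>0$, each component of $\ee^{tL}$ is the
convolution with the Schwartz function whose Fourier transform is
$\exp(-t(1-k^2)^2-\ii btk^3)$, where $b=0$ or $b=c$.

\begin{lemma}\label{lem:linear}
For every integer $j\ge0$ and all $t>0$,
\begin{equation}\label{eq:decay}
\norm{P^j\ee^{tL}}_{\Xcal\to\Xcal}\le C_j(1+t)^{-j/2}.
\end{equation}
Consequently, for $h\in\Xcal$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:linear}
\norm{P^j\ee^{tL}h}\le C(1+t)^{-3/2}\norm{h}+Ct^{-j/2}\norm{Qh}.
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $P$ is $\ee^{\ii\pi k/2}\cos(\pi k/2)$, and a factor $\ee^{\ii yk}$
with $y\in\R$ only translates a kernel. For \eqref{eq:decay}, it therefore
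suffices to bound the $L^1$-norm of the kernel
$G(x)=\frac1{2\pi}\int\sigma(k)\ee^{\ii kx}\dd k$ with symbol
\[
\sigma(k)=\cos^j(\pi k/2)\exp\big(-tq^2-\ii bt(k^3-3k)\big),\qquad q=1-k^2.
\]
The derivative of the exponent is $tq(4k+3\ii b)$. The Cauchy--Schwarz
inequality with weight $1+x^2/r^2$ and Plancherel's identity give
$2\norm{G}_{L^1}^2\le r\norm{\sigma}_{L^2}^2+r^{-1}\norm{\sigma'}_{L^2}^2$ for
every $r>0$. Optimising in $r$, we obtain the Carlson--Beurling inequality
\[
\norm{G}_{L^1}^2\le\norm{\sigma}_{L^2}\norm{\sigma'}_{L^2}.
\]

For $t\le1$, we only need $j=0$, because $P$ has norm at most one. From
$q^2\ge k^4/2-1$, we get $|\sigma|\le C\ee^{-tk^4/2}$ and
$|\sigma'|\le Ct(1+|k|^3)\ee^{-tk^4/2}$. Hence,
$\norm{\sigma}_{L^2}\le Ct^{-1/8}$ and $\norm{\sigma'}_{L^2}\le Ct^{1/8}$, so
that $\norm{G}_{L^1}\le C$.

For $t\ge1$, we note that $\big||k|-1\big|\le|q|$. This implies
$|\cos(\pi k/2)|\le\frac\pi2|q|$ and $|k|\le1+|q|$. Since
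$|q|^p\ee^{-tq^2/2}\le C_pt^{-p/2}$ for $p\ge0$, we find
\begin{align*}
|\sigma|&\le C|q|^j\ee^{-tq^2}\le Ct^{-j/2}\ee^{-tq^2/2},\\
|\sigma'|&\le C\big(j|q|^{j-1}+t|q|^{j+1}(1+|q|)\big)\ee^{-tq^2}
\le Ct^{(1-j)/2}\ee^{-tq^2/2}.
\end{align*}
Moreover, $\int\ee^{-tq^2}\dd k\le\int\ee^{-t(|k|-1)^2}\dd k\le Ct^{-1/2}$. Thus,
$\norm{G}_{L^1}^2\le Ct^{-j}$, which proves \eqref{eq:decay}.

Finally, $1=P^3+(1+P+P^2)Q$ yields
\[
P^j\ee^{tL}h=P^{j+3}\ee^{tL}h+(1+P+P^2)P^j\ee^{tL}Qh,
\]
and \eqref{eq:linear} follows from \eqref{eq:decay}.
\end{proof}

\section{Amplitude equations and their justification}\label{sec:justification}

We fix $T_0,K>0$ and consider $\eps\in(0,1)$ and a solution of
\eqref{eq:amplitude} with
\begin{equation}\label{eq:assumption}
(A,B)\in C([0,T_0],\Cub^5),\qquad
\sup_{T\in[0,T_0]}\norm{(A,B)(T)}_{\Cub^5}\le K.
\end{equation}
From now on, constants depend only on $T_0$, $K$ and the data
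$c,\alpha_u,\alpha_v,f,g$. We write $\Ocal(\eps^j)$ for a function of $(t,x)$
whose $\Xcal$-norm is at most $C\eps^j$ for all $t\in[0,T_0/\eps^2]$.

\subsection{Derivation and residual}

By \eqref{eq:amplitude}, the functions $\partial_TA$ and $\eps\partial_TB$ are
continuous in $T$ and uniformly bounded with values in $\Cub^3$. Let $a$ be a
fixed polynomial in $A,\bar A,B,\bar B$, evaluated at $(T,X)=(\eps^2t,\eps x)$.
The chain rule shows that
\begin{equation}\label{eq:slow}
\partial_x^ja=\Ocal(\eps^j)\quad(0\le j\le4),\qquad
\partial_ta=\Ocal(\eps),\qquad \partial_x\partial_ta=\Ocal(\eps^2).
\end{equation}
By a \emph{wave}, we mean a finite sum
\[
\phi=\sum_{n,m\in\Z}a_{nm}E_{n,m},\qquad E_{n,m}=\ee^{\ii(nx-mct)},
\]
where the $a_{nm}$ are $\C^2$-valued polynomials of this kind. We call $\phi$
\emph{even} or \emph{odd} if only even or only odd $n$ occur. The symbol of
$\partial_t-L$ at $E_{n,m}$ is
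\[
M_{nm}=\diag\big((1-n^2)^2-\ii cm,\ (1-n^2)^2+\ii c(n^3-m)\big).
\]
We let it act term by term, $M\phi=\sum M_{nm}a_{nm}E_{n,m}$, and we set
$D\phi=(\partial_t-L)\phi-M\phi$. By the Leibniz rule and \eqref{eq:slow},
\[
D\phi=\sum(\partial_ta_{nm}+V_n\partial_xa_{nm})E_{n,m}+\Ocal(\eps^2)
\]
with constant matrices $V_n$. Thus, \eqref{eq:slow} and \eqref{eq:parity} give
\begin{equation}\label{eq:waves}
D\phi=\Ocal(\eps),\qquad QD\phi=\Ocal(\eps^2)\ \text{ for even $\phi$},\qquad
P\phi=\Ocal(\eps)\ \text{ for odd $\phi$}.
\end{equation}
Since $c\ne0$, the first diagonal entry of $M_{nm}$ vanishes only for
$(n,m)=\pm(1,0)$, and the second only for $(n,m)=\pm(1,1)$. We call the
corresponding four terms of a wave \emph{resonant}. If they are absent, then
$M^{-1}\phi$ is defined by dividing every other term by its diagonal entry.

We now construct the approximation. Let
\[
\psi_1=\begin{pmatrix}AE_{1,0}\\BE_{1,1}\end{pmatrix}+c.c.,\qquad
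\psi_2=M^{-1}N_2(\psi_1,\psi_1),\qquad F=2N_2(\psi_1,\psi_2)+N_3(\psi_1).
\]
The wave $\psi_1$ is odd, so $N_2(\psi_1,\psi_1)$ is even and has no resonant
terms. Hence, $\psi_2$ is a well-defined even wave. The coefficients of $F$ are
cubic, and the monomial $A^{j_1}\bar A^{j_2}B^{j_3}\bar B^{j_4}$ multiplies
$E_{n,m}$ with $m=j_3-j_4$ and $n=j_1-j_2+m$. The resonant part of $F$ is
therefore
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{pmatrix}(\gamma_1A|A|^2+\gamma_2A|B|^2)E_{1,0}\\
(\gamma_7B|A|^2+\gamma_8B|B|^2)E_{1,1}\end{pmatrix}+c.c.,
\end{equation}
and this identity determines the coefficients in \eqref{eq:amplitude}, see
Appendix \ref{app:coefficients}. Finally, we set
\begin{gather*}
\psi_3=M^{-1}(F-\Gamma),\qquad \Psi=\eps\psi_1+\eps^2\psi_2+\eps^3\psi_3,\\
\Res=-\partial_t\Psi+L\Psi+\eps^2\alpha\Psi+N(\Psi).
\end{gather*}
The function $\Psi$ is real because $M_{-n,-m}=\overline{M_{nm}}$. It is
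continuous in $t$ with values in $\Cub^5$ and continuously differentiable with
values in $\Xcal$.

\begin{lemma}\label{lem:residual}
We have $\Psi=\Ocal(\eps)$, $\Psi-\PGL=\Ocal(\eps^2)$ and
\[
P\Psi=\Ocal(\eps^2),\qquad \Res=\Ocal(\eps^3),\qquad Q\Res=\Ocal(\eps^4).
\]
\end{lemma}

\begin{proof}
The claims on $\Psi$ follow from $\eps\psi_1=\PGL$ and \eqref{eq:waves}. For the
residual, we use $\ee^{-\ii x}\partial_x\ee^{\ii x}=\ii+\partial_x$ and compute
\[
(\partial_t-L)\psi_1=\begin{pmatrix}
(\partial_t-4\partial_x^2+4\ii\partial_x^3+\partial_x^4)A\cdot E_{1,0}\\
(\partial_t+3c\partial_x-(4+3\ii c)\partial_x^2+(4\ii-c)\partial_x^3
+\partial_x^4)B\cdot E_{1,1}\end{pmatrix}+c.c.
\]
With $\partial_t=\eps^2\partial_T$ and $\partial_x=\eps\partial_X$ on the
amplitudes, the equations \eqref{eq:amplitude} give
\[
(\partial_t-L-\eps^2\alpha)\psi_1=\eps^2\Gamma+\Ocal(\eps^3).
\]
By Taylor's theorem and the definitions of $\psi_2$ and $\psi_3$,
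\[
N(\Psi)=\eps^2N_2(\psi_1,\psi_1)+\eps^3F+\Ocal(\eps^4)
=\eps^2M\psi_2+\eps^3(\Gamma+M\psi_3)+\Ocal(\eps^4).
\]
The terms with $\Gamma$ cancel, and we are left with
\[
\Res=-\eps^2D\psi_2-\eps^3D\psi_3+\Ocal(\eps^4).
\]
Since $\psi_2$ is even, both bounds follow from \eqref{eq:waves}.
\end{proof}

\subsection{Error estimates}

We can now prove the approximation theorem. Solutions of \eqref{eq:model} are
understood in the mild sense.

\begin{theorem}\label{thm:main}
Let $c\ne0$ and $T_0,K>0$. There are $\eps_0>0$ and $C>0$ with the following
property. If $\eps\in(0,\eps_0)$ and $(A,B)$ is a solution of
\eqref{eq:amplitude} satisfying \eqref{eq:assumption}, then \eqref{eq:model} has
a solution $(u,v)\in C([0,T_0/\eps^2],\Xcal)$ with
\[
\sup_{t\in[0,T_0/\eps^2]}\norm{(u,v)(t)-\PGL(t)}\le C\eps^2.
\]
\end{theorem}

\begin{remark}
Sobolev's inequality on unit intervals gives continuous embeddings
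$H^7_{l,u}\subset H^6_{l,u}\subset\Cub^5$, and
$\norm{w}_{H^1_{l,u}}\le\norm{w}$. Therefore, Theorem \ref{thm:main} contains
\cite[Theorem 2.4]{HK25}, that is, the estimate \eqref{eq:HK}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: The error equation.}
The semigroup $\ee^{tL}$ is bounded on $\Xcal$ by \eqref{eq:decay}. It is
strongly continuous, since $\ee^{tL}h-h=\int_0^t\ee^{sL}Lh\dd s$ for $h$ in the
dense subspace $\Cub^5$. Moreover, $N$ is Lipschitz on bounded subsets of
$\Xcal$. Under these two conditions, every initial value has a unique maximal
mild solution, and its norm blows up if its existence time is finite
\cite[Chap.~6, Theorem 1.4]{Paz83}.

Let $w$ be the maximal solution of \eqref{eq:abstract} with $w(0)=\Psi(0)$, and
write $w=\Psi+\eps^2R$. With $\tilde N(w)=N(w)-N_2(w,w)$, the error satisfies
\begin{equation}\label{eq:duhamel}
R(t)=\int_0^t\ee^{sL}H(t-s)\dd s,\qquad H=N_2(\Phi,R)+\tilde H+\eps^{-2}\Res,
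\end{equation}
where
\[
\Phi=2\Psi+\eps^2R,\qquad
\tilde H=\eps^2\alpha R+\eps^{-2}\big(\tilde N(\Psi+\eps^2R)-\tilde N(\Psi)\big).
\]
We measure it by the continuous, non-decreasing functions
\[
\rho(t)=1+\sup_{s\le t}\norm{R(s)},\qquad
Y(t)=\rho(t)+\eps^{-1}\sup_{s\le t}\norm{PR(s)}.
\]
Let $t_1\le T_0/\eps^2$ be any time in the existence interval of $w$ with
$Y(t_1)\le\eps^{-1}$. We claim that $Y(t_1)\le C_*$ for small $\eps$, where
$C_*$ is independent of $\eps$ and $t_1$.

\emph{Step 2: The forcing.}
On $[0,t_1]$, we have $\norm{\eps^2R}\le\eps$ and $\norm{\eps^2PR}\le\eps^2$.
Hence, Lemma \ref{lem:residual} gives $\norm{\Phi}\le C\eps$ and
$\norm{P\Phi}\le C\eps^2$. The derivative of $\tilde N$ vanishes to second order
at the origin, so $\norm{\tilde N'(z)}\le C\norm{z}^2$ on bounded subsets of
$\Xcal$. By the mean value theorem, $\norm{\tilde H}\le C\eps^2\norm{R}$. Using
the product rule \eqref{eq:product} and the residual bounds, we conclude that
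\begin{equation}\label{eq:forcing}
\norm{H}\le C\eps\rho,\qquad
\norm{QH}\le C\big(\eps^2\norm{R}+\eps\norm{PR}+\eps^2\big)\le C\eps^2Y.
\end{equation}

\emph{Step 3: The Gronwall argument.}
We insert \eqref{eq:linear} and \eqref{eq:forcing} into \eqref{eq:duhamel}. As
$(1+s)^{-3/2}$ is integrable, we obtain for $t\le t_1$ and $j\in\{0,1\}$
\[
\norm{P^jR(t)}\le C\eps\rho(t)+C\eps^2\int_0^ts^{-j/2}Y(t-s)\dd s.
\]
Let $I(t)=\eps\int_0^ts^{-1/2}Y(t-s)\dd s$. Since $\eps\le\sqrt{T_0}\,s^{-1/2}$
in the integral, the two estimates become
\[
\norm{R(t)}\le C\eps\rho(t)+CI(t),\qquad
\eps^{-1}\norm{PR(t)}\le C\rho(t)+CI(t).
\]
The right-hand sides are non-decreasing in $t$, so we may take suprema on the
left. For $C\eps\le\frac12$, the first inequality gives $\rho\le2+2CI$. Together
with the second, this yields
\[
Y(t)\le C_1\big(1+I(t)\big),\qquad 0\le t\le t_1.
\]
Now, set $\kappa=4\pi C_1^2$ and $Z=\sup_{t\le t_1}\ee^{-\kappa\eps^2t}Y(t)$.
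Then
\[
Z\le C_1+C_1Z\,\eps\int_0^\infty s^{-1/2}\ee^{-\kappa\eps^2s}\dd s
=C_1+\tfrac12Z.
\]
Thus, $Y(t_1)\le2C_1\ee^{\kappa T_0}=:C_*$, as claimed.

Finally, let also $\eps<1/C_*$. Since $Y$ is continuous and $Y(0)=1$, the claim
shows that $Y$ cannot reach the value $\eps^{-1}$ up to time $T_0/\eps^2$.
Therefore, $w$ does not blow up, it exists on $[0,T_0/\eps^2]$, and
$\norm{R}\le C_*$ there. The theorem follows from
$w-\PGL=(\Psi-\PGL)+\eps^2R$ and Lemma \ref{lem:residual}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have reproved the approximation theorem of \cite{HK25} from the bounds
\eqref{eq:product} and \eqref{eq:linear} and a residual computation. We close
with two comments on the scope of the proof.

\medskip
\noindent\textbf{The assumption $c\neq0$.}
This hypothesis enters only in the definition of $\psi_3$, and the theorem is
false without it. Indeed, take $c=\alpha_u=\alpha_v=0$, $f=v^3$ and $g=0$. All
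four coefficients in Appendix \ref{app:coefficients} then vanish, and
$(A,B)=(0,1)$ solves \eqref{eq:amplitude}. If $u(0)=\Ocal(\eps^2)$ and
$v=2\eps\cos x+\Ocal(\eps^2)$, then Duhamel's formula gives
$u=6\eps^3t\cos x+\Ocal(\eps^2)$. This is of order $\eps$ at $t=T_0/\eps^2$.

\medskip
\noindent\textbf{Other results and other resonances.}
The constructions of fronts for \eqref{eq:amplitude} and of global spatially
periodic solutions in \cite{HK25} are independent of the approximation theorem,
and we have not revisited them. Our argument relies on one translation that
reverses the sign of all critical waves. No such translation exists for a 1:2
resonance, so the argument does not apply to that case as it stands.

\appendix

\section{Coefficients}\label{app:coefficients}

Let $f_{ij}$ and $g_{ij}$ be the Taylor coefficients of $u^iv^j$ in $f$ and $g$,
and write $\psi_j=(u_j,v_j)$. The definition of $\psi_2$ gives
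\begin{align*}
u_2&=f_{20}|A|^2+f_{02}|B|^2+\frac{f_{11}\bar ABE_{0,1}}{1-\ii c}
+\frac{f_{20}A^2E_{2,0}}{9}+\frac{f_{11}ABE_{2,1}}{9-\ii c}
+\frac{f_{02}B^2E_{2,2}}{9-2\ii c}+c.c.,\\
v_2&=g_{20}|A|^2+g_{02}|B|^2+\frac{g_{11}\bar ABE_{0,1}}{1-\ii c}
+\frac{g_{20}A^2E_{2,0}}{9+8\ii c}+\frac{g_{11}ABE_{2,1}}{9+7\ii c}
+\frac{g_{02}B^2E_{2,2}}{9+6\ii c}+c.c.
\end{align*}
The first component of $F$ is
\[
2f_{20}u_1u_2+f_{11}(u_1v_2+v_1u_2)+2f_{02}v_1v_2
+f_{30}u_1^3+f_{21}u_1^2v_1+f_{12}u_1v_1^2+f_{03}v_1^3,
\]
and the second is obtained by replacing $f$ with $g$. Collecting the terms at
$E_{1,0}$ and $E_{1,1}$, respectively, we find \eqref{eq:Gamma} with
\begin{align*}
\gamma_1&=3f_{30}+\frac{38}{9}f_{20}^2+f_{11}g_{20}\Big(2+\frac1{9+8\ii c}\Big),\\
\gamma_2&=2f_{12}+4f_{20}f_{02}+2f_{11}g_{02}
+f_{11}^2\Big(\frac1{1+\ii c}+\frac1{9-\ii c}\Big)
+2f_{02}g_{11}\Big(\frac1{1+\ii c}+\frac1{9+7\ii c}\Big),\\
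\gamma_7&=2g_{21}+4g_{20}g_{02}+2f_{20}g_{11}
+g_{11}^2\Big(\frac1{1-\ii c}+\frac1{9+7\ii c}\Big)
+2f_{11}g_{20}\Big(\frac1{1-\ii c}+\frac1{9-\ii c}\Big),\\
\gamma_8&=3g_{03}+2g_{02}^2\Big(2+\frac1{9+6\ii c}\Big)
+f_{02}g_{11}\Big(2+\frac1{9-2\ii c}\Big).
\end{align*}
After combining the fractions, these are the values of
$\gamma_1,\gamma_2,\gamma_7,\gamma_8$ in \cite[Appendix C]{HK25}.

\end{document}
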